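\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the heat kernel upper bound]
{A short proof of the heat kernel upper bound for the polynomial lower tail
Random Conductance Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boukhadra, Kumagai and Mathieu on
diffusive heat kernel upper bounds for i.i.d.\ conductances with a power-law
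tail at $0$. One argument covers the constant and the variable speed walk,
each up to its sharp exponent. It also identifies the sharp exponent for the
size of the box on which the bound is uniform. No percolation theory, time
change or Moser iteration is involved. Beyond elementary facts, the only
result we quote is the classical Sobolev inequality for a box in $\Z^d$.

\smallskip\noindent
\textbf{Keywords:} random conductances, heat kernel, Nash inequality,
Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction and Results}

The subject of this note is the main theorem of Boukhadra, Kumagai and Mathieu
\cite[Theorem 1.8]{BKM}, a bound of order $t^{-d/2}$ on the heat kernel of the
Random Conductance Model that is uniform over a box much larger than
$\sqrt t$. Our proof has a deterministic half, valid on general weighted
graphs, and a half that uses the lattice and the independence of the
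conductances. The first subsection states the deterministic result. The second
presents the model, the earlier work and the theorem.

Notation: the values of the non-random constants $c,C\in(0,\infty)$ may change
from line to line.

\subsection{Part I: General framework}

Let $G$ be a countable, locally finite graph with a conductance
$\omega_{xy}=\omega_{yx}>0$ on each edge $\{x,y\}$. Write $x\sim y$ for
neighbors and put $\pi(x)=\sum_{y\sim x}\omega_{xy}$. Fix a metric $\dist$ on
$G$ such that $\dist(x,y)\le1$ when $x\sim y$, and let $B(x,r)$ be the closed
ball. Let $\theta:G\to(0,\infty)$ satisfy $\pi\le D\theta$ for some constant
$D$. We view $\theta$ as a measure, and the norms $\|\cdot\|_p$ and the scalar
product $\langle\cdot,\cdot\rangle$ refer to it.

Let $X$ be the Markov chain with generator and heat kernel
\[
\LL f(x)=\frac1{\theta(x)}\sum_{y\sim x}\omega_{xy}\big(f(y)-f(x)\big),
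\qquad p_t(x,y)=\frac{P^x(X_t=y)}{\theta(y)} .
\]
The operator $\LL$ is bounded and self-adjoint on $L^2(\theta)$, and
\[
\EE(f,g):=-\langle\LL f,g\rangle
=\sum_{\{x,y\}}\omega_{xy}\big(f(x)-f(y)\big)\big(g(x)-g(y)\big),
\]
each edge being counted once.

\begin{assump}\label{A}
There are $x_0\in G$ and constants $d>0$, $b>1$, $K\ge1$, $R_0\ge1$ such that
the following hold for every integer $r\ge R_0$.

\noindent
(i) For all $f\in L^1(\theta)\cap L^2(\theta)$,
\begin{equation}\label{nash}
\sum_{x\in B(x_0,r^b)}f(x)^2\theta(x)
\le Kr^2\,\EE(f,f)+Kr^{-d}\|f\|_1^2 .
\end{equation}
(ii) $\theta(x)\ge r^{-K}$ for all $x\in B(x_0,r^b)$.
\end{assump}

\begin{proposition}\label{general}
Suppose that Assumption \ref{A} holds and let $0<\delta<b-1$. There are
$c_1=c_1(d,b,K,\delta)$ and $T_0<\infty$ such that
\[
p_t(x,y)\le c_1t^{-d/2}\qquad
\text{for all }t\ge T_0\text{ and }x,y\in B(x_0,t^{(1+\delta)/2}).
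\]
\end{proposition}

\subsection{Part II: The model and the theorem}

Now let $G=\Z^d$, $d\ge2$, with nearest-neighbor edges and
$\dist(x,y)=|x-y|_\infty$, so that balls are boxes. Under a probability measure
$\PP$, the conductances are i.i.d.\ with values in $(0,1]$. The choice
$\theta=\pi$ gives the constant speed random walk (CSRW) and $\theta\equiv1$
gives the variable speed random walk (VSRW). In both cases we may take $D=2d$,
and we write $p^\omega_t$ for the heat kernel. The hypothesis of \cite{BKM} is
that, for some $\gamma>0$,
\begin{equation}\label{P}\tag{P}
\PP(\omega_e\le u)=u^\gamma(1+o(1)),\qquad u\to0 .
\end{equation}
We need only the weaker condition
\begin{equation}\label{U}\tag{U}
\PP(\omega_e\le u)\le Cu^\gamma\qquad\text{for all }u>0 .
\end{equation}

Decay at rate $t^{-d/2}$ holds for uniformly elliptic conductances (see
Delmotte \cite{De}) and on supercritical percolation clusters (Mathieu and Remy
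\cite{MR}, Barlow \cite{Ba}). Berger, Biskup, Hoffman and Kozma \cite{BBHK}
showed that small i.i.d.\ conductances can destroy it. Under \eqref{P},
Boukhadra \cite{Bo} obtained a return probability of order $t^{-d/2+o(1)}$ when
$\gamma>d/2$. The sharp thresholds for a uniform bound were found in
\cite{BKM}. To state them, set
\[
k=\begin{cases}4d-2&\text{for the CSRW},\\ 2d&\text{for the VSRW},\end{cases}
\qquad\qquad \kappa=\frac{2k\gamma}{d}.
\]

\begin{theorem}\label{Th}
Let $d\ge2$ and let the conductances be i.i.d.\ in $(0,1]$ and satisfy
\eqref{U}. Suppose that $\kappa>1$, that is,
\[
(1)\ \ \gamma>\frac18\,\frac d{d-1/2}\ \text{ for the CSRW},\qquad\quad
(2)\ \ \gamma>\frac14\ \text{ for the VSRW}.
\]
Then for every $\delta\in(0,\kappa-1)$ there is a non-random constant $c_1$
such that, $\PP$-a.s., for all sufficiently large $t$,
\begin{equation}\label{main}
p^\omega_t(x,y)\le c_1t^{-d/2}\qquad
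\text{for all }x,y\in B(0,t^{(1+\delta)/2}).
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.8]{BKM}, which asserts \eqref{main} under
\eqref{P} for some $\delta>0$.

\begin{remarks}
(1) The proof in \cite{BKM} compares $X$ with its trace on a percolation
cluster. It imports heat kernel and exit time estimates from \cite{Ma,ABDH}. It
then controls the time spent off the cluster through a Feynman--Kac formula and
two eigenvalue bounds, which in turn need several percolation estimates. None
of this is used here. We know of no other earlier proof for the CSRW in the
range $d/(8d-4)<\gamma\le1/4$.

\smallskip\noindent
(2) Andres, Deuschel and Slowik \cite{ADS} reach $\gamma>1/4$ for both walks,
using Moser iteration and $2d$ edge-disjoint detours around each edge. The same
detours give Poincar\'e inequalities for the counting measure in Flegel, Heida
and Slowik \cite{FHS}.

The method closest to ours is the anchored version of Nash's argument
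\cite{Na} due to Mourrat and Otto \cite{MO}. It bounds $p_t^\omega(0,0)$ for
the VSRW, with a constant that depends on the environment around the anchor
$0$. Andres, Chen, Slowik and Yin \cite[Theorem 1.8]{ACSY} extend it to general
speed measures for $d\ge3$. Their constant also depends on the anchor, and
under \eqref{P} their moment condition means $\gamma>d/2$.

\smallskip\noindent
(3) Several ingredients are borrowed. Obtaining \eqref{nash} from the Sobolev
and H\"older inequalities on the boxes of a tiling follows
\cite[Section 2]{MO}. Pairing a Nash inequality in a box with a crude bound
outside it appears in \cite{MR}, and Lemma \ref{tail} is the exponential weight
estimate of Davies \cite{Da}. The edge of largest conductance at a site is
already used in the proof of \cite[Lemma 5.1]{BKM}, and Flegel \cite{Fl} counts
weak edges in boxes of fixed size.

The main point we add is that the far endpoint of this largest edge is well
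connected at bounded range unless $4d-2$ nearby edges are weak (Lemma
\ref{path}). Evaluating functions at that endpoint lets the unweighted Sobolev
inequality reach the CSRW threshold.

\smallskip\noindent
(4) Under \eqref{P}, the bound \eqref{main} fails for every $\delta>\kappa-1$,
because of the traps of \cite[Remarks 1.10]{BKM}. Fix $\eta\in(0,1]$ with
$\PP(\omega_e\ge\eta)>0$. Let $A$ be a single site (VSRW) or a pair of
neighbors (CSRW). Call $A$ a trap if $\theta(A)\ge\eta$ and the $k$ edges
leaving $A$ have conductance at most $\eta/(2kt)$. For large $t$ this has
probability at least $ct^{-k\gamma}=ct^{-d\kappa/2}$, and the box in
\eqref{main} offers $ct^{d(1+\delta)/2}$ independent trials. By the
Borel--Cantelli lemma, it a.s.\ contains a trap $A$ for every large integer
$t$. The spectral theorem then gives
\[
\sum_{x,y\in A}p^\omega_t(x,y)\theta(x)\theta(y)
=\langle\1_A,e^{t\LL}\1_A\rangle\ge\theta(A)-t\,\EE(\1_A,\1_A)\ge\eta/2 ,
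\]
so the maximum of $p^\omega_t$ over the box does not even tend to $0$.

\smallskip\noindent
(5) The parabolic Harnack inequality and the local limit theorem of
\cite[Theorem 1.9]{BKM} are deduced there from \eqref{main}. That deduction
applies unchanged, and we do not revisit it.
\end{remarks}

Section \ref{s2} proves Proposition \ref{general}. Section \ref{s3} reduces
Theorem \ref{Th} to Proposition \ref{key}. The latter is established in Section
\ref{s6}, after two lemmas on the environment in Section \ref{s4} and a
Poincar\'e inequality in Section \ref{s5}.

\section{Proof of the result in Part I}\label{s2}

Fix $x\in G$, and put $u_s=p_{s/2}(x,\cdot)$ and $\phi(s)=p_s(x,x)$. Then
$\partial_su_s=\frac12\LL u_s$ in $L^2(\theta)$, and
\begin{equation}\label{basic}
\|u_s\|_1=1,\qquad \phi(s)=\|u_s\|_2^2,\qquad
\phi'(s)=-\EE(u_s,u_s),\qquad \phi(0)=1/\theta(x).
\end{equation}
We begin by showing that $u_s$ is negligible far from $x$.

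\begin{lemma}\label{tail}
For $t\ge1$, $0\le s\le t$ and $n>0$,
\[
\sum_{y:\,\dist(x,y)\ge n}u_s(y)^2\theta(y)\le\phi(0)\,e^{D-2n/\sqrt t}.
\]
\end{lemma}

\begin{proof}
Let $w(y)=\exp\big(\min\{\dist(x,y),n\}/\sqrt t\,\big)$, a bounded function,
and let $J(s)=\|wu_s\|_2^2$. For $y\sim z$,
\[
(w(y)-w(z))^2\le2\big(\cosh(t^{-1/2})-1\big)w(y)w(z)\le\frac2t\,w(y)w(z).
\]
Expanding edge by edge, and then using this bound and $2vv'\le v^2+v'^2$, we get
\begin{align*}
J'(s)=-\EE(u_s,w^2u_s)
&=-\EE(wu_s,wu_s)+\sum_{\{y,z\}}\omega_{yz}\,u_s(y)u_s(z)\,(w(y)-w(z))^2\\
&\le\frac1t\sum_y\pi(y)\,w(y)^2u_s(y)^2\le\frac Dt\,J(s).
\end{align*}
Hence $J(s)\le e^DJ(0)=e^D\phi(0)$. Since $w(y)^2=e^{2n/\sqrt t}$ when
$\dist(x,y)\ge n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
By the Cauchy--Schwarz inequality, $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$. So it is
enough to bound $\phi(t)$ for $x\in B(x_0,n)$, where $n=t^{(1+\delta)/2}$.
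Choose $\alpha\in(0,1)$ with $\alpha b>1+\delta$, and set
\[
m=\frac{K+d/2}{1-\alpha},\qquad c_1=2K(8mK)^{d/2}+2 .
\]
Below, $t$ exceeds a threshold that does not depend on $x$. Assumption
\ref{A}\,(ii) with $r=\lfloor t\rfloor$ gives $\phi(0)\le t^K$.

Let $s\in(0,t]$ be a point where $v\mapsto v^m\phi(v)$ attains its maximum over
$[0,t]$. Since $t^m\phi(t)\le s^m\phi(s)$, it suffices to prove
\begin{equation}\label{goal}
s^m\phi(s)\le c_1t^{m-d/2}.
\end{equation}

\emph{Case 1: $s\le t^\alpha$.} As $\phi$ is non-increasing,
$s^m\phi(s)\le t^{\alpha m+K}=t^{m-d/2}$.

\emph{Case 2: $s>t^\alpha$.} The derivative of $v^m\phi(v)$ at $s$ is
non-negative, also when $s=t$. By \eqref{basic}, this says that
$\EE(u_s,u_s)\le m\phi(s)/s$. Take $r=\lfloor\sqrt{s/(2mK)}\rfloor$, so that
\[
Kr^2\,\EE(u_s,u_s)\le\tfrac12\phi(s).
\]
Since $s>t^\alpha$ and $\alpha b>1+\delta$, for large $t$ we have $r\ge R_0$,
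$r^2\ge s/(8mK)$ and $r^b\ge2n$. In particular, points outside $B(x_0,r^b)$ are
at distance at least $n$ from $x$. We bound $\|u_s\|_2^2$ by \eqref{nash}
inside this ball and by Lemma \ref{tail} outside it:
\[
\phi(s)\le\tfrac12\phi(s)+K(8mK)^{d/2}s^{-d/2}+t^Ke^{D-2t^{\delta/2}} .
\]
For large $t$ the last term is at most $t^{-d/2}\le s^{-d/2}$. Thus
$\phi(s)\le c_1s^{-d/2}$, and \eqref{goal} follows because $m>d/2$ and
$s\le t$.
\end{proof}

\section{Strategy and proof of the result in Part II}\label{s3}

All that is needed about the environment is contained in the next statement.

\begin{proposition}\label{key}
Under the hypotheses of Theorem \ref{Th}, let $1<b<\kappa$. There is a
non-random $K$ such that, $\PP$-a.s., Assumption \ref{A} holds with $x_0=0$,
with these $d,b,K$, and with some $R_0=R_0(\omega)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th}]
Choose $b\in(1+\delta,\kappa)$ and combine Propositions \ref{key} and
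\ref{general}. The constant $c_1$ does not depend on $R_0$, so it is
non-random.
\end{proof}

To prove Proposition \ref{key}, we replace each site $x$ by a representative
$x^*$. For the VSRW, $x^*=x$. For the CSRW, $x^*$ is a neighbor of $x$ such
that
\[
\omega_{xx^*}=\max_{y\sim x}\omega_{xy},
\]
with ties broken by any fixed rule. Passing from $f(x)$ to $f(x^*)$ costs only
a bounded multiple of the energy. The gain is that the gradient of the new
function is controlled by the $k$-th smallest conductance nearby, whatever the
values of the $k-1$ smaller ones.

\section{Good paths and good boxes}\label{s4}

By the edges of a set of sites we mean those with both endpoints in the set.
Let $\Lambda_z=B(z,4d)$. List the conductances of the edges of $\Lambda_z$ in
non-decreasing order, with multiplicity, and define $\rho(z)\ge1$ by letting
$1/\rho(z)$ be the $k$-th term.

\begin{lemma}\label{path}
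If $y\sim z$, then $y^*$ and $z^*$ are joined by a path in $\Lambda_z$ all of
whose edges have conductance at least $1/\rho(z)$.
\end{lemma}

\begin{proof}
Call an edge of $\Lambda_z$ \emph{weak} if its conductance is less than
$1/\rho(z)$. There are at most $k-1$ weak edges. So among any $k$ edge-disjoint
subgraphs of $\Lambda_z$, one has no weak edge.

The spheres $\{v:|v-z|_\infty=j\}$, $3\le j\le4d$, are disjoint, and they are
connected because $d\ge2$. There are $4d-2\ge k$ of them, so one of them, say
$S$, has no weak edge. It remains to join $x^*$ to $S$ without weak edges, for
$x\in\{y,z\}$.

Both $x$ and $x^*$ lie in $B(z,2)$. A \emph{ray} from a site of $B(z,2)$ is the
straight path from that site to the boundary of $\Lambda_z$ in one of the $2d$
coordinate directions. Every ray meets $S$.

For the VSRW, the $2d=k$ rays from $x^*$ are edge-disjoint, so one of them has
no weak edge.

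For the CSRW, consider the rays from $x$ or from $x^*$ that do not use the edge
$\{x,x^*\}$. There are $4d-2=k$ of them and they are edge-disjoint, so one of
them has no weak edge. If it starts at $x^*$, we are done. If it starts at $x$,
then $\omega_{xx^*}$ is at least the conductance of its first edge. Hence
$\{x,x^*\}$ is not weak, and we add this edge to the ray.
\end{proof}

The next lemma is the only place in the proof where the law of the environment
enters.

\begin{lemma}\label{boxes}
Assume \eqref{U} and let $1<b<\kappa$. There are non-random constants $c,C,N>0$
such that, $\PP$-a.s., for all large integers $r$ and all $z\in B(0,2r^b)$, the
box $Q=B(z,r)$ satisfies
\begin{equation}\label{good}
\sum_{x\in Q}\rho(x)^{d/2}\le C|Q|,\qquad
\theta(Q)\ge c|Q|,\qquad \theta(z)\ge r^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_x=\rho(x)^{d/2}$. If $Y_x>v$, then $k$ edges of $\Lambda_x$ have
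conductance less than $v^{-2/d}$. Independence and \eqref{U} give
\[
\PP(Y_x>v)\le Cv^{-2k\gamma/d}=Cv^{-\kappa}.
\]
In particular, $\mu:=\E Y_0<\infty$. Fix $\beta\in(b,\kappa)$. Then
$\sum_x\PP(Y_x>|x|_\infty^{d/\beta})<\infty$, so by the Borel--Cantelli lemma,
a.s.\ for all large $r$,
\begin{equation}\label{max}
Y_x\le M:=(3r^b)^{d/\beta}\qquad\text{for all }x\in B(0,3r^b).
\end{equation}
All the boxes $Q$ in the statement lie in $B(0,3r^b)$.

Let $Z_x=\min\{Y_x/M,1\}$. Since $e^v\le1+2v$ on $[0,1]$, we have
$\E e^{Z_x}\le e^{2\mu/M}$. Split $Q$ into $(8d+1)^d$ classes according to the
residues of the coordinates modulo $8d+1$. Within a class $A$ the boxes
$\Lambda_x$ are disjoint, so the $Z_x$ are independent. By Markov's inequality,
\begin{equation}\label{e1}
\PP\Big(\sum_{x\in A}Z_x>(2\mu+1)\frac{|Q|}M\Big)\le e^{-|Q|/M}
\le\exp\big(-cr^{d(1-b/\beta)}\big).
\end{equation}

Next, for both walks $\theta(x)\ge\omega_{x,x+\mathbf e_1}$, where
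$\mathbf e_1$ is the first coordinate vector, and these conductances are
i.i.d. Define $c_0>0$ by $\E\exp(-\omega_e)=e^{-2c_0}$, and put
$N=(bd+2)/\gamma$. Markov's inequality and \eqref{U} give
\begin{equation}\label{e2}
\PP\big(\theta(Q)<c_0|Q|\big)\le e^{-c_0|Q|},\qquad
\PP\big(\theta(z)<r^{-N}\big)\le Cr^{-bd-2}.
\end{equation}

For each $r$ there are $O(r^{bd})$ choices of $z$ and $A$. Hence the bounds
\eqref{e1} and \eqref{e2} are summable over $z$, $A$ and $r$, and a.s.\ none of
these events occurs for large $r$. By \eqref{max} we also have $Y_x=MZ_x$ on
$Q$ for large $r$. This proves \eqref{good} with $C=(8d+1)^d(2\mu+1)$ and
$c=c_0$.
\end{proof}

\section{A spectral gap estimate}\label{s5}

We use the classical Sobolev--Poincar\'e inequality for the unweighted lattice.
Let $d\ge2$ and $q=2d/(d+2)$. There is $C=C(d)$ such that, for every box
$Q=B(z,r)$ and every $g:Q\to\R$ with arithmetic mean $\bar g$,
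\begin{equation}\label{sob}
\sum_{x\in Q}(g(x)-\bar g)^2
\le C\Big(\sum_{x,y\in Q,\ x\sim y}|g(x)-g(y)|^q\Big)^{2/q}.
\end{equation}
See for instance \cite[Theorem 2.6]{MO} for $d\ge3$ and
\cite[Theorem 2.8]{MO} for $d=2$.

Denote the energy of $f$ near $x$ by
\[
\EE_x(f)=\sum_{\{y,y'\}\text{ edge of }\Lambda_x}
\omega_{yy'}\big(f(y)-f(y')\big)^2 .
\]

\begin{lemma}\label{PI}
There is $C=C(d)$ such that, for every environment, every box $Q=B(z,r)$ and
every $f:\Z^d\to\R$,
\[
\min_{a\in\R}\sum_{x\in Q}(f(x)-a)^2\theta(x)
\le C\Big(\sum_{x\in Q}\rho(x)^{d/2}\Big)^{2/d}\sum_{x\in Q}\EE_x(f).
\]
\end{lemma}

\begin{proof}
Let $g(x)=f(x^*)$. Then
\begin{equation}\label{fg}
(f(x)-g(x))^2\theta(x)\le2d\,\EE_x(f).
\end{equation}
Indeed, the left side vanishes for the VSRW, while for the CSRW we have
$\theta(x)=\pi(x)\le2d\,\omega_{xx^*}$.

Let $y\sim x$. Lemma \ref{path} gives a path from $x^*$ to $y^*$ in $\Lambda_x$
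with conductances at least $1/\rho(x)$. We may take it self-avoiding, so that it
has at most $|\Lambda_0|$ edges. The Cauchy--Schwarz inequality along it yields
\[
(g(x)-g(y))^2\le|\Lambda_0|\,\rho(x)\,\EE_x(f).
\]
Insert this in \eqref{sob} and apply H\"older's inequality with exponents
$(d+2)/2$ and $(d+2)/d$:
\begin{equation}\label{gg}
\begin{split}
\sum_{x\in Q}(g(x)-\bar g)^2
&\le C\Big(\sum_{x\in Q}\big(\rho(x)\EE_x(f)\big)^{\frac d{d+2}}\Big)^{\frac{d+2}d}\\
&\le C\Big(\sum_{x\in Q}\rho(x)^{d/2}\Big)^{2/d}\sum_{x\in Q}\EE_x(f).
\end{split}
\end{equation}
Now take $a=\bar g$ and write $(f-a)^2\le2(f-g)^2+2(g-\bar g)^2$. Since
$\theta\le2d$ and $\rho\ge1$, the lemma follows from \eqref{fg} and \eqref{gg}.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s6}

Let $r$ be large enough for Lemma \ref{boxes} to apply. The last bound in
\eqref{good} gives Assumption \ref{A}\,(ii) for any $K\ge N$.

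For (i), tile $\Z^d$ by the boxes $B(z,r)$, $z\in(2r+1)\Z^d$. A tile $Q$ that
meets $B(0,r^b)$ has its center in $B(0,2r^b)$, so it satisfies \eqref{good}.
For such a tile, Lemma \ref{PI} gives
\begin{align*}
\sum_{x\in Q}f(x)^2\theta(x)
&=\min_{a\in\R}\sum_{x\in Q}(f(x)-a)^2\theta(x)
+\frac1{\theta(Q)}\Big(\sum_{x\in Q}f(x)\theta(x)\Big)^2\\
&\le Cr^2\sum_{x\in Q}\EE_x(f)+Cr^{-d}\,\|f\|_1\sum_{x\in Q}|f(x)|\theta(x).
\end{align*}
Each edge belongs to at most $|\Lambda_0|$ of the boxes $\Lambda_x$, so
$\sum_{x\in\Z^d}\EE_x(f)\le|\Lambda_0|\,\EE(f,f)$. Summing over the tiles that
meet $B(0,r^b)$ therefore gives \eqref{nash} with a non-random $K$. This proves
Proposition \ref{key}, and with it Theorem \ref{Th}. \qed

\end{document}
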